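\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}

\title[Largest minors and chains of height functions]{Largest minors in the positive Grassmannian and chains of height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farber and Postnikov that the arrangements
of largest minors in the positive Grassmannian are the {\it sorted sets,} and that
the maximal ones have $n$ elements and are counted by the {\it Eulerian numbers.}
Sorted sets become {\it chains\/} in a lattice of periodic height functions.
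On this lattice, each direction of the theorem takes one application of one
inequality, and the inequality is a telescoping product of 3-term Pl\"ucker
relations. The proof assumes nothing beyond these relations.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we return to the question of which Pl\"ucker coordinates can share
the largest value at a point of the positive Grassmannian $Gr^+(k,n)$.
The question connects determinantal inequalities \cite{Ska, BF}, triangulations of
hypersimplices \cite{Sta, Stu, LP}, and supermodular functions \cite{Edm, Top, Mur}.

\medskip

The answer is the main theorem of Farber and Postnikov \cite{FP}: such collections
are the sorted sets. Their proof rests on two substantial results. The first is
Skandera's theorem on products of two minors \cite{Ska}, in a strict form obtained
from planar networks. The second is the alcoved triangulation of the hypersimplex
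\cite{LP}. It supplies the enumeration, the invertibility of a linear system, and a
distance to a simplex, whose properties are developed in three lemmas and then used
in an induction. We know of no other proof of the theorem.

The inequalities themselves have been proved in several ways. Closest to our argument
is the work of Boocher and Froehle \cite{BF}, who factor all of Skandera's
inequalities into basic ones coming from 3-term Pl\"ucker relations. Lam
\cite[Section~8]{Lam} formulated the log-supermodularity of Pl\"ucker coordinates;
see also Khare and Tao \cite[Section~12]{KT} and Vishwakarma \cite{Vis}.
Substituting one of these arguments for Skandera's would still leave the
triangulation and the induction in place.

\medskip

Our proof replaces the sorting of two subsets by the pointwise minimum and maximum
of two periodic functions. Sorted sets then turn into chains. The required
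inequality follows by multiplying 3-term inequalities over a rectangle. The
induction disappears, since for any minor outside a given maximal chain we can point
to a larger minor directly. The linear system becomes a list of $n-1$ independent
ratios. No networks, polytopes, or hyperplane arrangements are needed.

The individual tools are not new. Our inequality (Lemma~\ref{lem:ineq}) is a special
case of \cite[Theorem~6.3]{FP}, and is a strict, cyclic form of log-supermodularity.
Passing from small squares to a whole lattice, and the fact that the maximizers of a
strictly supermodular function form a chain, are standard; see Topkis \cite{Top}.
Normalizing such a function along a maximal chain is the idea of Edmonds' greedy
algorithm \cite{Edm}. Our periodic functions are the cylindric shapes of \cite{Pos}.
Our maximal chains are the minimal circuits of Lam and Postnikov \cite{LP}, and we
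count them as they do, following Stanley \cite{Sta}. Rescaling columns, and
perturbing the result for non-maximal sets, come from \cite{FP}. Our contribution is
to combine these into a direct proof, in which every step is proved below.

\medskip

The paper is arranged as follows. In Section~\ref{sec:statement}, we state the
theorem and look at $Gr^+(2,4)$. In Section~\ref{sec:chains}, we translate sorted
sets into chains and count the maximal ones. In Section~\ref{sec:ineq}, we prove the
inequality and one direction ($\Rightarrow$) of the theorem. In
Section~\ref{sec:construction}, we prove the other direction ($\Leftarrow$), on every
torus orbit. Section~\ref{sec:final} contains two remarks.

\section{Arrangements of largest minors and sorted sets}
\label{sec:statement}

Fix $0<k<n$, and let $[n]=\{1,\dots,n\}$. For a real $k\times n$ matrix $X$ and
$I\in\binom{[n]}{k}$, write $\Delta_I=\Delta_I(X)$ for the maximal minor in the
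columns $I$, taken in increasing order. Call $X$ {\it positive\/} if all
$\Delta_I>0$; the Vandermonde matrix $(j^{\,i-1})$ is an example. The points of
$Gr^+(k,n)$ are the row spans of positive matrices.

\begin{definition}
A set $S\subset\binom{[n]}{k}$ is an {\it arrangement of largest minors\/} if, for some
positive matrix, $S$ is the set of all $I$ at which $\Delta_I$ attains its maximum.
\end{definition}

\begin{definition}
A pair $I,J\in\binom{[n]}{k}$ is {\it sorted\/} if the elements of $I\setminus J$ and of
$J\setminus I$ alternate when listed together in increasing order.
A set $S\subset\binom{[n]}{k}$ is {\it sorted\/} if all its pairs are.
\end{definition}

The Eulerian number $A(n-1,k-1)$ counts permutations of $[n-1]$ with $k-1$ descents.
The word ``maximal'' always refers to inclusion. Here is the result to be proved.

\begin{theorem}[{\cite[Theorem~5.4]{FP}}]
\label{thm:main}
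The arrangements of largest minors in $Gr^+(k,n)$ are precisely the nonempty sorted
subsets of $\binom{[n]}{k}$. There are $A(n-1,k-1)$ maximal arrangements, and each
has $n$ elements.
\end{theorem}

Our only algebraic input is the {\it 3-term Pl\"ucker relation}
\begin{equation}
\label{eq:plucker}
\Delta_{Rac}\,\Delta_{Rbd}=\Delta_{Rab}\,\Delta_{Rcd}+\Delta_{Rad}\,\Delta_{Rbc}.
\end{equation}
Here $a<b<c<d$ lie outside the $(k-2)$-element set $R$, and $Rac$ means
$R\cup\{a,c\}$. The relation is unchanged by rotating $(a,b,c,d)$, so it holds
whenever $a,b,c,d$ are in cyclic order.

\begin{example}
\label{ex:24}
In $Gr^+(2,4)$, the unsorted pairs are $\{12,34\}$ and $\{14,23\}$. The relation
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$ shows that neither
pair can consist of two largest minors. There are $4=A(3,1)$ maximal sorted sets,
one of which is $\{24,14,13,12\}$. If these four minors equal $1$, then
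$\Delta_{34}+\Delta_{23}=1$, so the other two are smaller.
\end{example}

\section{From sorted sets to chains}
\label{sec:chains}

\begin{definition}
A {\it height function\/} is a map $h:\Z\to\Z$ such that, for all $i$,
$$
h(i-1)\leq h(i)\leq h(i-1)+1,\qquad h(i+n)=h(i)+k.
$$
Its {\it label\/} is the $k$-element set $I(h)=\{i\in[n]\mid h(i)=h(i-1)+1\}$.
For $S\subset\binom{[n]}{k}$, let $H(S)$ be the set of all height functions with
label in $S$.
\end{definition}

Every $k$-element set is the label of a height function, unique up to an additive
constant. We order height functions pointwise, and write $g<h$ if $g\leq h$ and
$g\neq h$. The pointwise minimum $g\wedge h$ and maximum $g\vee h$ are again height
functions.

Read the elements of $[n]$ modulo $n$, and let $\delta_i$ be the indicator function
of $i+n\Z$. Adding $\delta_i$ to $h$ raises the increment at $i$ by one and lowers the
increment at $i+1$ by one. Hence:
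\begin{equation}
\label{eq:step}
\begin{array}{l}
\text{$h+\delta_i$ is a height function if and only if $i\notin I(h)$ and $i+1\in I(h)$;}\\
\text{its label is then obtained from $I(h)$ by replacing $i+1$ with $i$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem:order}
{\rm (1)} A set $S$ is sorted if and only if $H(S)$ is a chain.

\noindent
{\rm (2)} If $g<h$ are height functions, then some $g+\delta_i$ is a height function
with $g+\delta_i\leq h$.
\end{lemma}

\begin{proof}
(1) Let $g,h$ have labels $I,J$. The periodic function $g-h$ rises by one at the
elements of $I\setminus J$, falls by one at those of $J\setminus I$, and otherwise does
not change. So $I,J$ is sorted if and only if $g-h$ takes at most two values, that
is, if and only if $g$ is comparable with $h+c$ for every $c\in\Z$.

(2) Among the $i$ with $g(i)<h(i)$, choose one that minimizes the periodic function
$g(i)-ki/n$. If $g(i-1)=g(i)-1$, then $g(i-1)<h(i-1)$, and $i-1$ is a better choice.
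If $g(i+1)=g(i)$, then $g(i+1)<h(i+1)$, and $i+1$ is a better choice. Thus
$i\notin I(g)$ and $i+1\in I(g)$, and \eqref{eq:step} applies.
\end{proof}

Let $S$ be sorted, with $r\geq 1$ elements. List the $r$ members of $H(S)$ that vanish
at $0$ as $h_0<\dots<h_{r-1}$, and extend the list by $h_{t+r}=h_t+1$. Then the whole
chain $H(S)$ is
$$
\cdots<h_{-1}<h_0<h_1<\cdots.
$$
Any height function lies between two members of this chain, since the difference of
two height functions is bounded.

\begin{proposition}
\label{prop:maximal}
If $S$ is a maximal sorted set, then $|S|=n$ and $h_t=h_{t-1}+\delta_{i_t}$ for all $t$,
where $i_1,\dots,i_n$ is a permutation of $[n]$ with $i_n=n$.
There are $A(n-1,k-1)$ maximal sorted sets.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:order}(1), a sorted set $S$ can be enlarged if and only if some
height function $p$ lies strictly between two consecutive $h_t$: in that case all
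the translates $p+c$ fit into the chain as well. So, by Lemma~\ref{lem:order}(2),
$S$ is maximal if and only if every $h_t-h_{t-1}$ is some $\delta_{i_t}$. Then
$\delta_{i_1}+\dots+\delta_{i_r}=h_r-h_0=1$, so $r=n$ and $i_1,\dots,i_n$ is a permutation
of $[n]$. Also $i_n=n$, because $h_{n-1}(0)=0$ and $h_n(0)=1$.

It remains to count the pairs consisting of such a permutation and a height function
$h_0$ with $h_0(0)=0$, for which all $h_t=h_0+\delta_{i_1}+\dots+\delta_{i_t}$,
$1\leq t\leq n$, are height functions. Let $w$ be the inverse permutation, so that
$w_{i_t}=t$, and put $w_0=w_n=n$. As $t$ runs from $0$ to $n$, the increment
$h_t(i)-h_t(i-1)$ goes up once, at time $w_i$, and down once, at time $w_{i-1}$. It
stays in $\{0,1\}$ if and only if it starts at $1$ when $w_{i-1}<w_i$, and at $0$
otherwise. So the condition on the pair is
$$
I(h_0)=\{i\in[n]\mid w_{i-1}<w_i\}.
$$
The set on the right contains $n$ but not $1$, so it has $k$ elements exactly when
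$w_1\cdots w_{n-1}$ has $k-1$ ascents. Each such permutation therefore gives exactly
one pair, and the others give none. Reversal exchanges ascents and descents.
\end{proof}

For instance, $w_1w_2w_3=132$ gives the labels $24\to14\to13\to12\to24$, which form the
set of Example~\ref{ex:24}.

\section{An inequality for products of minors}
\label{sec:ineq}

Given a positive matrix, abbreviate $\Delta_{I(h)}$ to $\Delta(h)$.

\begin{lemma}
\label{lem:ineq}
If the height functions $g$ and $h$ are incomparable, then
$$
\Delta(g)\,\Delta(h)<\Delta(g\wedge h)\,\Delta(g\vee h).
$$
\end{lemma}

\begin{proof}
Let $p=g\wedge h$. Suppose first that $g=p+\delta_i$ and $h=p+\delta_j$, with $i\neq j$ in
$[n]$. By \eqref{eq:step}, $I(p)$ contains $i+1$ and $j+1$ but not $i$ or $j$. So
$i,i+1,j,j+1$ are distinct and in cyclic order. With $R=I(p)\setminus\{i+1,j+1\}$, the
claim reads
\begin{equation}
\label{eq:basic}
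\Delta_{R\cup\{i,j+1\}}\,\Delta_{R\cup\{i+1,j\}}<\Delta_{R\cup\{i+1,j+1\}}\,\Delta_{R\cup\{i,j\}},
\end{equation}
which is \eqref{eq:plucker} with one positive term dropped.

In general, Lemma~\ref{lem:order}(2) gives chains of height functions
$$
p=g_0<g_1<\dots<g_r=g,\qquad p=h_0<h_1<\dots<h_s=h,
$$
with $r,s\geq1$, in which each step adds one $\delta_i$. Since $g-p$ and $h-p$ have
disjoint supports, the two chains never use the same $\delta_i$, and the height
function $p_{a,b}=g_a\vee h_b$ equals $g_a+h_b-p$. Thus the first case applies to
$p_{a,b-1}$ and $p_{a-1,b}$, whose minimum is $p_{a-1,b-1}$ and whose maximum is
$p_{a,b}$. Multiplying these inequalities, we get the telescoping product
\[
1<\prod_{a=1}^{r}\prod_{b=1}^{s}
\frac{\Delta(p_{a-1,b-1})\,\Delta(p_{a,b})}{\Delta(p_{a,b-1})\,\Delta(p_{a-1,b})}
=\frac{\Delta(g\wedge h)\,\Delta(g\vee h)}{\Delta(g)\,\Delta(h)}.\qedhere
\]
\end{proof}

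\begin{proof}[Proof of Theorem~\ref{thm:main}, direction $\Rightarrow$]
Let $S$ be the arrangement of largest minors of a positive matrix. If $g,h\in H(S)$
were incomparable, then by Lemma~\ref{lem:ineq} one of $\Delta(g\wedge h)$ and
$\Delta(g\vee h)$ would exceed the maximum. So $H(S)$ is a chain, and $S$ is sorted by
Lemma~\ref{lem:order}(1).
\end{proof}

\section{Construction of matrices by rescaling columns}
\label{sec:construction}

A {\it rescaling\/} of a positive matrix multiplies its columns by numbers
$\lambda_1,\dots,\lambda_n>0$; the result is again positive. The next theorem
includes the result on torus orbits in \cite[Theorem~8.1]{FP}.

\begin{theorem}
\label{thm:torus}
Let $X$ be a positive matrix and $S$ a maximal sorted set.

\noindent
{\rm (1)} Any prescribed positive values of the minors $\Delta_I$, $I\in S$, are attained
by a unique rescaling of $X$, which depends continuously on these values.

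\noindent
{\rm (2)} If $\Delta_I=1$ for all $I\in S$, then $\Delta_J<1$ for all $J\notin S$.
\end{theorem}

\begin{proof}
We use the notation of Proposition~\ref{prop:maximal}.

(1) By \eqref{eq:step}, a rescaling multiplies $\Delta(h_t)/\Delta(h_{t-1})$ by
$\lambda_{i_t}/\lambda_{i_t+1}$. As $t$ runs over $[n-1]$, so does $i_t$. Hence prescribing
these $n-1$ ratios of minors amounts to prescribing
$\lambda_1/\lambda_2,\dots,\lambda_{n-1}/\lambda_n$. The value of $\Delta(h_0)$ then fixes the
common factor of the $\lambda_i$. Both steps are continuous in the prescribed values.

(2) Let $g\notin H(S)$ be a height function, and let $t$ be the largest index with
$h_t\leq g$. Nothing lies strictly between $h_t$ and $h_{t+1}$, so
$g\wedge h_{t+1}=h_t$. This is neither $g$ nor $h_{t+1}$, so these two are incomparable.
Since $\Delta(h_t)=\Delta(h_{t+1})=1$, Lemma~\ref{lem:ineq} gives
$$
\Delta(g)<\Delta(g\vee h_{t+1}).
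$$
Thus no minor outside $S$ is a largest one. The maximum of the finitely many minors
is therefore attained only on $S$, where it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, direction $\Leftarrow$, and the enumeration]
Let $S'$ be a nonempty sorted set, contained in a maximal sorted set $S$. Rescale any
positive matrix so that $\Delta_I=1$ on $S'$ and $\Delta_I=1-\epsilon$ on $S\setminus S'$.
By Theorem~\ref{thm:torus}, the minors outside $S$ are less than $1$ for $\epsilon=0$,
and hence also for small $\epsilon>0$. For such $\epsilon$, the arrangement of largest
minors is $S'$.

The maximal arrangements are therefore the maximal sorted sets, and
Proposition~\ref{prop:maximal} gives their size and their number.
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Discrete concavity}
The matrix entered the proof only through the inequalities \eqref{eq:basic}, which
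are the basic inequalities of \cite{BF}. So let $I\mapsto\Delta_I$ be any positive
function on $\binom{[n]}{k}$ that satisfies them. The same proof shows that the sets of
maximizers of its rescalings $\Delta_I\prod_{i\in I}\lambda_i$ are exactly the nonempty
sorted sets. In the language of Murota \cite{Mur}, the function $h\mapsto\log\Delta(h)$ is
$L$-concave. Speyer \cite{Spe} has recently applied this kind of concavity to Schur
positivity.

\subsection{Other arrangements}
We have treated only the largest minors. The results of \cite{FP} on smallest minors
and weakly separated sets are of a different nature, and we do not reprove them.
Arrangements of $t$-th largest minors are studied by Farber and Mandelshtam \cite{FM},
who build on Theorems~\ref{thm:main} and~\ref{thm:torus}.

\end{document}
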